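\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\TB}{\mathbf{P}_{\mathrm{TB}}}
\newcommand{\BA}{\mathbf{P}_{\mathrm{BA}}}

\begin{document}

\title{Fat without Mixing:\\ When Random Walks Grow Barab\'asi--Albert Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Random walks have long been proposed as a local mechanism behind preferential attachment. For a walker that builds the tree on which it moves, this has been confirmed only when growth is so slow that the walker mixes between two additions, and much faster growth was expected to produce slim trees. We show that mixing is not needed. Our results compare the tree with the Barab\'asi--Albert (BA) tree at three levels.
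\begin{itemize}
\item[] \emph{Local:} whenever the law of the attachment point is nearly invariant under one step of the walk, the local statistics of the tree, including its degree distribution, are nearly those of BA. This covers long lazy walks, with or without restarts. A walker that adds a leaf at time $n$ with non-increasing, non-summable probability $p_n$ has the BA local limit \emph{if and only if} $p_n\to0$.
\item[] \emph{Global:} if $p_n=O(n^{-\gamma})$ for some $\gamma>0$, the tree lies between two BA trees of comparable size. Its height is logarithmic, with the BA constant.
\item[] \emph{In law:} the growth process is equivalent to BA if $\sum_n p_n^3(p_1+\dots+p_n)^2<\infty$, and singular otherwise. For $p_n\asymp n^{-\gamma}$ the threshold is $\gamma=3/5$.
\end{itemize}
These results disprove the conjectured exponential degree tails and polynomial diameter for small $\gamma$.
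\end{abstract}

\section{Introduction}

In the Barab\'asi--Albert (BA) model~\cite{BA} a newcomer attaches to a vertex with probability proportional to its degree, and a fraction $4/(d(d+1)(d+2))$ of the vertices ends up with degree $d$~\cite{BRST}. The rule requires knowledge of the whole network. Since the stationary law of a random walk is also proportional to the degree, it was suggested that walks could replace this knowledge~\cite{Vaz,SK}. The resulting models follow one scheme:
\begin{enumerate}
\item[\emph{0.}] Begin with one vertex carrying a self-loop.
\item[\emph{1.}] Run a random walk on the current tree for some number of steps.
\item[\emph{2.}] Attach a new leaf where the walk ends, and return to \emph{1}.
\end{enumerate}
Saram\"aki and Kaski~\cite{SK} restart each walk from a uniform vertex. In the No Restart Random Walk (NRRW)~\cite{AFIN,IFN} each walk has $s$ steps and resumes where the previous one ended. In the Bernoulli version of the Tree Builder Random Walk (TBRW)~\cite{FIORR,IRVZ,EIR} the walker also never restarts, and adds a leaf at time $n$ with probability $p_n$.

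Do these walkers grow BA trees? For short walks they need not. The fraction of leaves tends to one for walks of length one with restarts~\cite{CJ}, and also for NRRW with $s=2$, as shown by Iacobelli, Figueiredo and Neglia~\cite{IFN}. The same authors found that for $s=1$ the walker is transient and degrees have exponential tails. The walker is in fact ballistic for every odd $s$~\cite{IRVZ} and for constant $p_n$~\cite{FIORR,AR}.

The known positive answers rely on stationarity. A walk started from the stationary law trivially gives the BA tree~\cite{BO}. For TBRW with $p_n\asymp n^{-\gamma}$ and $\gamma>2/3$, Engl\"ander, Iacobelli and Ribeiro~\cite{EIR} obtained the BA degree distribution. Together with Pete~\cite{EIPR} they showed that in this range the walker eventually mixes between any two additions, so that the tree process can be coupled with BA. The structure of the tree for $\gamma\le2/3$ was left open. Exponential degree tails were conjectured for small $\gamma$~\cite[Open question 2]{EIR}. Polynomial diameter was expected for $\gamma<1/2$, and a law distinguishable from BA for $1/2<\gamma\le2/3$. A summability criterion for general $(p_n)$ was also asked for~\cite[Problems 1.2--1.4]{EIPR}.

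We address all of these questions. Theorem~\ref{thm:local} applies to an arbitrary attachment rule. It bounds the distance to the BA local limit by a power of $\|\nu P-\nu\|_1$, where $\nu$ is the law of the attachment point and $P$ is one step of the walk. Hence a lazy walk with $s$ steps gives the BA degree distribution up to an error $O(s^{-c})$, \emph{however large the tree becomes}, and wherever the walks start. For TBRW with non-increasing $p_n$, the BA limit appears exactly when $p_n\to0$. Theorem~\ref{thm:global} recovers the height and the order of the maximum degree of BA for every $\gamma>0$. Theorem~\ref{thm:law} determines when the two growth processes can be told apart with certainty. The threshold is neither $1/2$ nor $2/3$, but $3/5$.

Why is mixing unnecessary? In a tree, an edge is the only door to the subtree below it. The net flow through this door in one step is the difference between the values of $\nu/\mathrm{degree}$ at its two ends. If $\nu$ is nearly invariant, these flows are small. So inside a small subtree attachment is nearly preferential, even if $\nu$ ignores most of the tree. The main work is to show that such local comparisons determine the global frequencies, with no mass lost to hubs or long paths.

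Several tools are borrowed: fringe distributions~\cite{Ald}, the encoding of BA trees by ternary trees~\cite{JKP}, their embedding in branching processes~\cite{Pit,RTV}, and martingale concentration as in~\cite{BRST}. Building TBRW from independent randomness at each vertex, and comparing local times across edges, is an idea used for constant growth rates in~\cite{BCCLS}. Theorem~\ref{thm:law} is modeled on Kakutani's dichotomy~\cite{Kak}.

Section~\ref{sec:model} sets up the notation. Sections~\ref{sec:local}, \ref{sec:global} and~\ref{sec:law} treat the local structure, the global structure and the law of the process, respectively. Section~\ref{sec:final} lists what remains open.

\section{The Model}\label{sec:model}

Every tree grows from a root $r=0$ with a self-loop. Vertex $k\ge1$ arrives as a leaf attached to a vertex $V_k$, and $G_k$ is the tree on $\{0,\dots,k\}$. We regard the root as its own parent, so the degree $d_k(v)$ of any vertex is one plus its number of children. Let $P_k$ be the kernel of simple random walk on $G_k$ and $\mu_k(v)=d_k(v)/(2k+1)$ its stationary law. We write $|v|$ for the depth of $v$, and $T_v$ for its \emph{fringe tree}, formed by $v$ and its descendants. For $v\neq r$, the degrees in $T_v$ add up to $\vol(v)=2|T_v|-1$.

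An \emph{attachment rule} is any such sequence $(V_k)$, adapted to some filtration $(\cF_k)$. Let $\nu_k$ be the law of $V_{k+1}$ given $\cF_k$. The BA model is the rule $\nu_k=\mu_k$, and we denote its trees by $B_k$. The \emph{defect} of a rule is
\[
\eta=\limsup_{N\to\infty}\frac1N\sum_{k<N}\eta_k,\qquad \eta_k=\|\nu_kP_k-\nu_k\|_1 .
\]
Suppose that $\nu_k=\sum_{t\ge0}f_k(t)P_k^t(x_k,\cdot)$, for an $\cF_k$-measurable starting vertex $x_k$ and law $f_k$ of the number of steps. Then, with $f_k(-1)=0$,
\begin{equation}\label{eq:defect}
\eta_k\le\sum_{t\ge0}|f_k(t)-f_k(t-1)|,
\end{equation}
and the right side equals $2\max f_k$ if $f_k$ is unimodal.

\subsubsection*{The TBRW.} Throughout, $1>p_1\ge p_2\ge\dots>0$ and $M_n=p_1+\dots+p_n\to\infty$. The walker starts at $W_0=r$. At time $n\ge1$ a leaf is attached to $W_{n-1}$ with probability $p_n$, independently of the past. The walker then takes one step on the resulting tree, to $W_n$. Let $\tau_k$ be the time of the $k$-th addition and $\cF_k=\sigma(V_j,\tau_j:j\le k)$. For $k\geq 1$ the rule has the above form, with $x_k=V_k$ and
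\begin{equation}\label{eq:gap}
f_k(t)=p_{\tau_k+t}\prod_{j=1}^{t-1}(1-p_{\tau_k+j}),\qquad t\ge1 .
\end{equation}
Note that $f_k$ is non-increasing on $t\ge1$, with $f_k(1)=p_{\tau_k+1}$.

\subsubsection*{Slots.} It is useful to record growth in a tree of bounded degree. A \emph{slot} is a finite word $x$ over $\{1,2,3\}$. Its length is $|x|$, and we write $x\preceq y$, or say that $y$ is \emph{below} $x$, if $x$ is a prefix of $y$. Initially the root holds one active slot, the empty word. When an active slot $x$ held by $v$ \emph{fires}, it becomes inactive, $v$ receives the active slots $x1$ and $x2$, and a new leaf $v_x$ holding the active slot $x3$ is attached to $v$. Thus the number of active slots at a vertex is always its degree.

A finite prefix-closed set $\cS$ of fired slots determines a tree $G(\cS)$, which increases with $\cS$. Put $\cS^x=\{y:xy\in\cS\}$. The fringe tree of $v_x$ is then $G(\cS^{x3})$, loop removed. In the BA model a uniformly chosen active slot fires at each step.

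Positive constants $C,c$ may change from line to line. They are absolute in Section~\ref{sec:local}. Later they may depend on $(p_n)$ and, in almost sure statements, on the sample path.

\section{Local structure under a nearly stationary rule}\label{sec:local}

We study the empirical law $\pi_N=\frac1N\sum_{v\in G_N\setminus\{r\}}\delta_{T_v}$ on finite unlabeled rooted trees. It determines the degree distribution, and much more.

\subsection{Fringe trees of the BA model}

In a fringe tree $\tr'$, count the edge to the parent in the degree of the top vertex. Let $\omega(\tr',\tr)$ be the total degree of those vertices of $\tr'$ at which adding a leaf produces $\tr$. Define $\pi$ recursively by
\begin{equation}\label{eq:pi}
(2|\tr|+1)\,\pi(\tr)=2\cdot\one\{|\tr|=1\}+\sum_{\tr'}\omega(\tr',\tr)\pi(\tr').
\end{equation}
Summing over trees of size $k$ gives $\pi(|\tr|=k)=2/((2k-1)(2k+1))$. Hence $\pi$ is a probability and $\pi(|\tr|>k)=1/(2k+1)$.

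\begin{lemma}\label{lem:conc}
Let $|\varphi|\le1$ vanish on trees with more than $K$ vertices. For a tree $G$ with $m$ non-root vertices put $D(G)=\sum_{v\ne r}\varphi(T_v)-m\pi(\varphi)$. Then for $m\ge1$ and $\lambda>0$,
\[
\Pb\big(|D(B_m)|>1+\lambda\big)\le2\exp\big(-\lambda^2/(8K^2m)\big).
\]
\end{lemma}

\begin{proof}
Let $z_\tr(m)$ be the mean number of non-root vertices of $B_m$ with fringe tree $\tr$. It vanishes for $m<|\tr|$, and
\[
z_\tr(m+1)=\one\{|\tr|=1\}+\Big(1-\frac{2|\tr|-1}{2m+1}\Big)z_\tr(m)+\frac{\sum_{\tr'}\omega(\tr',\tr)z_{\tr'}(m)}{2m+1}.
\]
The coefficient of $z_\tr(m)$ is zero at $m=|\tr|-1$. Induction and \eqref{eq:pi} therefore give $z_\tr(m)=(m+\frac12)\pi(\tr)$ for $m\ge|\tr|$. Thus $|\E D(B_m)|\le\frac12+m\,\pi(|\tr|>m)\le1$.

The evolution of a fringe tree in the BA model does not depend on the rest of the tree. Hence
\[
\E[D(B_m)\mid B_j]=c_j+\sum_{v\in B_j\setminus\{r\}}g_j(T_v),
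\]
where $c_j$ is deterministic and $|g_j|\le1$ vanishes on trees with more than $K$ vertices. A new leaf changes at most $K$ existing fringe trees of size at most $K$. So, given $B_j$, the next value of this martingale lies in an interval of length $4K$. The Azuma--Hoeffding inequality concludes the proof. \qed
\end{proof}

\subsection{Growth inside small subtrees}

The next lemma is the only place in this section where the random walk enters.

\begin{lemma}\label{lem:flux}
Let $\rho_k=\nu_k/d_k$ and, for $w\ne r$ with parent $v$, let $\nabla_k(w)=\rho_k(v)-\rho_k(w)$. For every $L\ge1$,
\[
\sum_{w\ne r:\ |T_w|\le L}|\nabla_k(w)|\le L\eta_k .
\]
\end{lemma}

\begin{proof}
Mass enters or leaves $T_w$ only through the edge $\{v,w\}$, so $\nabla_k(w)=(\nu_kP_k-\nu_k)(T_w)$. Each vertex belongs to at most $L$ fringe trees of size at most $L$. \qed
\end{proof}

Given any rule, let the slot that fires at step $k+1$ be uniform among the active slots of $V_{k+1}$. We make these choices with independent randomness and include them in the filtration, which leaves $\nu_k$ unchanged. Let $\cS_k$ be the set of slots fired in the first $k$ steps. Writing $\rho_k(y)$ for the value of $\rho_k$ at the holder of the slot $y$, an active slot $y$ fires with probability $\rho_k(y)$.

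Fix $L\ge2$. For each of the $3k+1$ slots $z$ created by step $k$, its \emph{history} $h_z(k)$ lists in order the first $\min(L,|\cS_k^z|)$ slots fired below $z$, as words relative to $z$. A history $h$ of length $m<L$ has $2m+1$ one-step extensions, which are equally likely under BA. For a function $\psi$ of histories of length $L$, let $\hat\psi(h)$ be the BA expectation of $\psi$ given the initial segment $h$.

\begin{lemma}\label{lem:hist}
Let $0\le\psi\le1$ and $\Psi_k=\sum_z\hat\psi(h_z(k))$. Almost surely,
\[
\limsup_{N\to\infty}\Psi_N/N\le3\hat\psi(\emptyset)+2L^3\eta .
\]
\end{lemma}

\begin{proof}
When $y$ fires, three slots with empty history are created. The histories that change are those of the slots $z\preceq y$ with $|\cS_k^z|<L$. There are at most $L$ of these, because their sizes $|\cS_k^z|$ are distinct. Thus $|\Psi_{k+1}-\Psi_k|\le L+3$. Writing $h_zy$ for the extension of $h_z=h_z(k)$ by $y$,
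\[
\E[\Psi_{k+1}-\Psi_k\mid\cF_k]=3\hat\psi(\emptyset)+\sum_{z:\,|\cS_k^z|<L}\ \sum_{y\succeq z\text{ active}}\rho_k(y)\big(\hat\psi(h_zy)-\hat\psi(h_z)\big).
\]
For each $z$ the differences in brackets add up to zero, so we may replace $\rho_k(y)$ by $\rho_k(y)-\rho_k(z)$. The inner sum has fewer than $2L$ terms, and
\[
|\rho_k(y)-\rho_k(z)|\le\sum_{x\in\cS_k,\ x\succeq z}|\nabla_k(v_x)| .
\]
A given $x$ appears for at most $L$ slots $z$, and if it appears then $|T_{v_x}|\le|\cS_k^x|<L$. By Lemma~\ref{lem:flux} the double sum is at most $2L^3\eta_k$. The claim follows from the strong law for martingales with bounded increments. \qed
\end{proof}

\subsection{Convergence to the BA limit}

With these lemmas in hand we turn to the main result.

\begin{theorem}\label{thm:local}
There is an absolute constant $C$ such that, for every attachment rule, almost surely
\[
\limsup_{N\to\infty}\|\pi_N-\pi\|_1\le C\eta^{1/65}.
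\]
\end{theorem}

\begin{proof}
Fix $L\ge2$, and put $\ell=\lceil L^{1/3}\rceil$ and $K=\lceil L^{1/13}\rceil$. We work on the event $\eta\le L^{-5}$. For $N\ge L$, call a slot $z$ \emph{big} if $|\cS_N^z|\ge L$, and let $b$ be the number of big slots.

\emph{Few slots are big.} Let $\psi_1$ indicate that a history of length $L$ has fewer than $\ell$ slots below the word $1$, or fewer than $\ell$ below the word $2$. Under BA, each of these two counts is the outcome of $L-1$ draws from a P\'olya urn with weights $(\frac12,1)$. It equals $j$ with probability
\[
\frac{(L-1)!\,\Gamma(j+\frac12)}{2\,j!\,\Gamma(L+\frac12)}\le\frac{C}{\sqrt{L(j+1)}} .
\]
Hence $\hat\psi_1(\emptyset)\le C\sqrt{\ell/L}$.

The slots $z$ with $|\cS_N^z|\ge\ell$ form a tree with at most $N/\ell$ leaves, and so with at most $N/\ell$ branch points. A big slot with $\psi_1(h_z)=0$ is such a branch point. Lemma~\ref{lem:hist} gives
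\begin{equation}\label{eq:big}
\beta:=\limsup_{N\to\infty}b/N\le1/\ell+C\sqrt{\ell/L}+2L^3\eta\le CL^{-1/3}.
\end{equation}

\emph{The remaining pieces look like BA trees.} Let $\varphi$ and $D$ be as in Lemma~\ref{lem:conc}, and write $D(h)$ for the value of $D$ on the tree built by the history $h$. Let $\mathcal Z$ be the set of slots that are not big but whose parent slot is. Then $|\mathcal Z|\le3b$, and every fired slot is either big or below exactly one $z\in\mathcal Z$. Since $D(G_N)=\sum_{x\in\cS_N}\big(\varphi(G(\cS_N^{x3}))-\pi(\varphi)\big)$, we get
\[
|D(G_N)|\le2b+\sum_{z\in\mathcal Z}|D(h_z)| .
\]
Let $\psi_2$ indicate that a history of length $L$ has an initial segment $h$, of some length $m$, with $|D(h)|>1+5K\sqrt{m\log L}$. Lemma~\ref{lem:conc} gives $\hat\psi_2(\emptyset)\le2L^{-2}$. For $z\in\mathcal Z$ we have $|D(h_z)|\le2L$, and $\hat\psi_2(h_z)=1$ if $h_z$ itself exceeds the threshold. Therefore
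\[
|D(h_z)|\le1+5K\sqrt{|\cS_N^z|\log L}+2L\,\hat\psi_2(h_z).
\]
By Cauchy--Schwarz, $\sum_{z\in\mathcal Z}|\cS_N^z|^{1/2}\le\sqrt{3bN}$. Using Lemma~\ref{lem:hist} and \eqref{eq:big},
\[
\limsup_{N\to\infty}|\pi_N(\varphi)-\pi(\varphi)|\le5\beta+9K\sqrt{\beta\log L}+\frac{12}{L}+4L^4\eta\le CL^{-1/13}.
\]

\emph{Conclusion.} We have
\[
\|\pi_N-\pi\|_1\le2\max_\varphi|\pi_N(\varphi)-\pi(\varphi)|+\frac2{2K+1},
\]
where $\varphi$ ranges over the finitely many functions equal to $\pm1$ on trees of size at most $K$ and to $0$ elsewhere. Thus, almost surely, the upper limit in the theorem is at most $CL^{-1/13}$ for every $L\ge2$ with $\eta\le L^{-5}$. Take $L=\lfloor\eta^{-1/5}\rfloor$, or let $L\to\infty$ if $\eta=0$. If $\eta>2^{-5}$ there is nothing to prove. \qed
\end{proof}

The BA model has $\eta=0$, so $\pi$ is its limiting fringe law. In particular, the degree of the top vertex under $\pi$ has the law $4/(d(d+1)(d+2))$~\cite{BRST}. Every bound on $\|\pi_N-\pi\|_1$ is therefore also a bound on the $\ell^1$ distance from the empirical degree distribution to this power law.

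\begin{corollary}\label{cor:local}
The following hold almost surely.
\begin{enumerate}
\item[(i)] If every leaf is attached at the end of $s$ steps of the lazy random walk, with starting points chosen in any way, then $\limsup\|\pi_N-\pi\|_1\le Cs^{-1/130}$. If the $k$-th walk has $s_k$ steps and $s_k\to\infty$, then $\pi_N\to\pi$.
\item[(ii)] For TBRW with $p_n\downarrow p$, we have $\limsup\|\pi_N-\pi\|_1\le Cp^{1/65}$. Moreover, $\pi_N\to\pi$ if and only if $p=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) the number of moves is $\mathrm{Bin}(s,\frac12)$, so \eqref{eq:defect} gives $\eta_k\le2/\sqrt s$. In (ii), \eqref{eq:defect} and \eqref{eq:gap} give $\eta_k\le2p_{\tau_k+1}$, so $\eta\le2p$.

If $\inf_np_n>0$, then $\liminf|W_n|/n>0$ almost surely~\cite[Theorem 1.3]{IRVZ}. So there is $c>0$ such that $G_N$ has height at least $cN$ for large $N$. Then $\liminf\pi_N(|\tr|>K)\ge c$ for every $K$, which rules out convergence to $\pi$. \qed
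\end{proof}

Part (i) applies to the lazy versions of both NRRW and the Saram\"aki--Kaski tree. Part (ii) applies to a small constant $p$, for which the walker is ballistic. A transient walker can thus build a tree whose degree distribution is arbitrarily close to the BA power law.

\begin{remark}
The ball of radius $j$ around a vertex is determined by the fringe tree $\tr$ of its $j$-th ancestor and its position in $\tr$. The frequency of each such pair is a fixed multiple of $\pi_N(\tr)$, and for BA the limiting frequencies add up to one~\cite{Ald,RTV}. Hence $\pi_N\to\pi$ implies that $G_N$ has the same local weak limit as $B_N$.
\end{remark}

\section{Global structure of TBRW with polynomial decay}\label{sec:global}

Local statistics say little about height or maximum degree. To control these, we build TBRW and BA from the same randomness.

\subsection{A common construction}

Give the slots independent exponential lifetimes $E_x$ of mean one, and set
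\[
S_x=\sum_{y\preceq x}E_y,\qquad S_x^-=S_x-E_x,\qquad\cB(a)=\{x:S_x\le a\}.
\]
As $a$ grows, $G(\cB(a))$ runs through a BA sequence $(B_m)$. Let $\cB_z(a)$ be defined in the same way from the lifetimes $(E_{zy})_y$. The number of active slots, $X_z(a)=2|\cB_z(a)|+1$, is a Markov branching process. The root degree $Y_z(a)$ of $G(\cB_z(a))$ is a Yule process. The martingales $e^{-2a}X_z(a)$ and $e^{-a}Y_z(a)$ have strictly positive limits and are bounded in every $L^q$~\cite[Chapter III]{AN}. We denote their suprema by $X_z^*$ and $Y_z^*$. These are independent of $S_z^-$, and
\begin{equation}\label{eq:three}
\sum_{|z|=j}\E\,e^{-4S_z^-}=(3/5)^j .
\end{equation}

Now give each vertex a clock. The \emph{age} $a_x(n)$ of a slot is the amount by which the clock of its holder has advanced between the creation of the slot and time $n$. It keeps increasing after the slot has fired. Let $\lambda_n=-\log(1-p_n)$, so that $\lambda_n\le Cp_n$, and let $\bar d_n$ be the degree of $W_{n-1}$ just before time $n$. At time $n$ the clock of $W_{n-1}$ advances by $\lambda_n/\bar d_n$, unless the age of one of its active slots first reaches its lifetime. In that case the clock stops there and that slot fires. The walker then steps.

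Let $\cH_n$ record the walk, the clocks and the firings up to time $n$. Given $\cH_{n-1}$, the residual lifetimes are independent exponentials. So the clock advances by $\delta_n/\bar d_n$, where $\delta_n$ is the minimum of $\lambda_n$ and a standard exponential, and a slot fires with probability $p_n$. This process is therefore TBRW. Note also that $\E[\delta_n\mid\cH_{n-1}]=p_n$.

Let $\cS(n)$ be the set of slots fired by time $n$, and let $a(n)$ be the age of the empty word. For a fired slot $x$ put
\[
\Delta_x(n)=a_{x3}(n)-a_{x1}(n),
\]
the discrepancy between the clocks at the two ends of the edge created by $x$. Since $a_{x1}=a_{x2}=a_x-E_x$, every slot $x$ created by time $n$ satisfies
\begin{equation}\label{eq:age}
a_x(n)-E_x=a(n)-S_x+\sum_{y:\,y3\preceq x}\Delta_y(n),
\end{equation}
and $x\in\cS(n)$ exactly when this quantity is non-negative. If all discrepancies vanished, we would have $\cS(n)=\cB(a(n))$.

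\begin{lemma}\label{lem:err}
Let $p_n=O(n^{-\gamma})$ with $\gamma>0$, and let $x_k$ be the $k$-th slot to fire. Almost surely, each $\Delta_{x_k}(n)$ converges as $n\to\infty$, and $\sup_n|\Delta_{x_k}(n)|\le Ck^{-\gamma/4}$ for all $k$.
\end{lemma}

\begin{proof}
For $n>\tau_k$ let $\iota_n$ be $+1$ if $W_{n-1}$ is vertex $k$, be $-1$ if $W_{n-1}=V_k$, and be $0$ otherwise. Let $\chi_n$ indicate that step $n$ crosses the edge between these two vertices. Then
\[
\Delta_{x_k}(n)=\sum_{j=\tau_k+1}^n\iota_jp_j\chi_j+\sum_{j=\tau_k+1}^n\xi_j,\qquad\xi_j=\iota_j\big(\delta_j/\bar d_j-p_j\chi_j\big).
\]
Crossings alternate in direction and $p_j\downarrow0$. So the first sum converges and stays bounded by $p_{\tau_k}\le Ck^{-\gamma}$.

When $\iota_j\ne0$ we have $\E[\chi_j\mid\cH_{j-1}]=(1-p_j)/\bar d_j+p_j/(\bar d_j+1)$. It follows that
\[
\big|\E[\xi_j\mid\cH_{j-1}]\big|+\E[\xi_j^2\mid\cH_{j-1}]\le C|\iota_j|p_j^2/\bar d_j,\qquad|\xi_j|\le Ck^{-\gamma}.
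\]
The sum $\Lambda=\sum_{j>\tau_k}|\iota_j|p_j^2/\bar d_j$ is the compensator of
\[
\Lambda'=\sum_{j>\tau_k}|\iota_j|\,\frac{p_j}{\bar d_j}\,\one\{\text{a leaf is added at time }j\}.
\]
The $i$-th leaf that a given endpoint receives after $\tau_k$ arrives at a time at least $k+i$, and finds a degree at least $i$. This gives the deterministic bound
\[
\Lambda'\le C\sum_{i\ge1}\frac{(k+i)^{-\gamma}}{i}\le g_k:=Ck^{-\gamma}\log(2k).
\]

We use two inequalities from~\cite[Theorems 20.1 and 21.1]{Bur}, valid for $q\ge2$. First, the compensator of a sum of non-negative terms has $L^q$ norm at most $C_q$ times that of the sum. Second, the supremum of a martingale has $L^q$ norm at most $C_q$ times the sum of the $L^q$ norms of its largest increment and of the square root of its predictable quadratic variation.

The first gives $\|\Lambda\|_q\le C_qg_k$. In particular $\Lambda<\infty$, so $\sum_j\xi_j$ converges. The second, applied to the centered $\xi_j$, gives $\|\sup_n|\Delta_{x_k}(n)|\,\|_q\le C_q\sqrt{g_k}$. Markov's inequality with large $q$ and the Borel--Cantelli lemma finish the proof. \qed
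\end{proof}

\subsection{Height and maximum degree}

In the next theorem vertices are named by the slots that create them, so the inclusions do not refer to the order of arrival.

\begin{theorem}\label{thm:global}
Let $p_n=O(n^{-\gamma})$ for some $\gamma>0$. Under the coupling above there is an almost surely finite $R$ such that
\[
B_{\lfloor N/R\rfloor}\subseteq G_N\subseteq B_{\lceil RN\rceil}\qquad\text{for all }N .
\]
Moreover, $N^{-1/2}\max_vd_N(v)$ converges almost surely to a positive finite limit.
\end{theorem}

\begin{proof}
Put $e_x=\sup_n|\Delta_x(n)|$, with $e_x=0$ if $x$ never fires. We first show that these errors are summable along paths, uniformly.

We have $\Pb(S_x\le|x|/10)\le(e/10)^{|x|}$ and $3e/10<1$. So almost surely $S_x\ge|x|/10-C$ for all $x$. By Lemma~\ref{lem:err}, $e_{x_k}\to0$, and hence $\sum_{y\prec x}e_y\le C+|x|/20$ for all $x$. Applying \eqref{eq:age} to $x_k$ at time $\tau_k$ yields $|x_k|\le20\,a(\tau_k)+C$.

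For words over $\{1,2\}$ the sum in \eqref{eq:age} is empty. Thus $Y_\emptyset(a(\tau_k))=d_k(r)\le k+1$, which gives $a(\tau_k)\le\log k+C$. We conclude that $|x_k|\le20\log k+C$. Lemma~\ref{lem:err} now gives $e_x\le Ce^{-\gamma|x|/80}$, so that
\[
\kappa_h:=\sum_{j\ge h}\max_{|x|=j}e_x<\infty,\qquad\kappa_h\to0 .
\]
By \eqref{eq:age} and induction on the length of words, every slot $z$ created by time $n$ satisfies
\begin{equation}\label{eq:sand}
\cB_z\big(a_z(n)-\kappa_{|z|}\big)\subseteq\cS(n)^z\subseteq\cB_z\big(a_z(n)+\kappa_{|z|}\big).
\end{equation}
Take $z=\emptyset$. Since $|\cS(n)|\to\infty$, we get $a(n)\to\infty$. Since $e^{-2a}|\cB(a)|$ has a positive limit, the stated inclusions follow for large $N$, and then for all $N$ after enlarging $R$.

By \eqref{eq:sand} every slot eventually fires, and by \eqref{eq:age} and Lemma~\ref{lem:err} each difference $a_z(n)-a(n)$ converges. Sum the cardinalities in \eqref{eq:sand} over $|z|=h$. This shows that the upper and lower limits of $e^{-2a(n)}|\cS(n)|$ are positive and finite, with ratio at most $e^{4\kappa_h}$. As $h$ is arbitrary, the limit exists.

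The vertex whose first slot is $z$ has degree $Y_z(a_z(n))$. Divided by $e^{a(n)}$, this converges to a positive limit and never exceeds $e^{\kappa_0-S_z^-}Y_z^*$. By \eqref{eq:three} the fourth powers of $e^{-S_z^-}Y_z^*$ are summable over $z$. So only finitely many vertices matter for the maximum, and $e^{-a(n)}$ times the maximum degree converges to a positive finite limit. \qed
\end{proof}

Let $c_*$ solve $c_*e^{1+c_*}=1$. Pittel~\cite{Pit} proved that the height of $B_m$ is almost surely asymptotic to $(\log m)/(2c_*)$. Since height is monotone under inclusion, we obtain the following.

\begin{corollary}
If $p_n=O(n^{-\gamma})$ for some $\gamma>0$, the height of $G_N$ is almost surely asymptotic to $(\log N)/(2c_*)$. In particular, its diameter is of order $\log N$.
\end{corollary}

\section{Telling TBRW apart from BA}\label{sec:law}

Let $\TB$ and $\BA$ be the laws of the whole sequence $(V_k)_{k\ge1}$ in the two models. An observer thus sees the trees in order, but not the times $\tau_k$. We will show that $\nu_k$ is at distance of order $kp_{\tau_k}$ from $\mu_k$, as long as this quantity is small. What matters is whether the squares of these distances are summable.

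\subsection{Distance to stationarity at the next addition}

The geometry of the tree enters through the quantity
\[
\Theta(G)=\sum_{j\ge1}j\max_{|w|=j}\vol(w),
\]
which is monotone under inclusion.

\begin{lemma}\label{lem:geom}
Almost surely, $\sup_{m\ge1}\Theta(B_m)/m<\infty$.
\end{lemma}

\begin{proof}
A vertex $w$ of $G(\cB(a))$ with first slot $z$ has $|w|\le|z|$ and $\vol(w)\le e^{2(a-S_z^-)}X_z^*$. Hence
\[
e^{-2a}\,\Theta\big(G(\cB(a))\big)\le\sum_{j\ge1}j\Big(\sum_{|z|\ge j}e^{-4S_z^-}(X_z^*)^2\Big)^{1/2}.
\]
The right side has finite mean by \eqref{eq:three}. Finally, $\inf_ae^{-2a}X_\emptyset(a)>0$. \qed
\end{proof}

In the next two lemmas $G$ is a fixed tree with $k$ non-root vertices, kernel $P$ and stationary law $\mu$. The law $f$ on $\{1,2,\dots\}$ is non-increasing, and $\nu=\sum_tf(t)P^t(x,\cdot)$. With $c_L=f(L)-f(L+1)\ge0$ we have
\begin{equation}\label{eq:abel}
\nu-\mu=\sum_{L\ge1}c_L\sum_{t=1}^L\big(P^t(x,\cdot)-\mu\big),\qquad\sum_{L\ge1}c_L=f(1).
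\end{equation}
Let $H_y(x)$ be the mean hitting time of $y$ from $x$. We use two standard facts. The mean time to go from $w$ to its parent is $\vol(w)$. The commute time between two vertices is $2k+1$ times their distance.

\begin{lemma}\label{lem:upper}
We have $\sum_y\mu(y)\big(\nu(y)/\mu(y)-1\big)^2\le8(2k+1)\,\Theta(G)\,f(1)^2$.
\end{lemma}

\begin{proof}
From $(P-I)H_y=\one_y/\mu(y)-1$ we get
\[
\sum_{t=1}^L\big(P^t(x,y)/\mu(y)-1\big)=P^{L+1}H_y(x)-PH_y(x).
\]
By \eqref{eq:abel}, the function $\nu/\mu-1$ is $f(1)$ times an average of functions $y\mapsto H_y(x')-H_y(x'')$. So it suffices to bound, for every $x'$, the squared $L^2(\mu)$ norm of $y\mapsto H_y(x')-H_y(r)$ by $2(2k+1)\Theta(G)$.

Let $x'\wedge y$ be the last common ancestor of $x'$ and $y$. The two facts above give
\[
H_y(x')-H_y(r)=H_r(x')-(2k+1)|x'\wedge y|,\qquad H_r(x')=(2k+1)\sum_y\mu(y)|x'\wedge y| .
\]
The squared norm is therefore $(2k+1)^2$ times the variance of $|x'\wedge y|$ under $\mu$. If $w_j$ is the ancestor of $x'$ at depth $j$, this is at most $(2k+1)\sum_j(2j-1)\vol(w_j)\le2(2k+1)\Theta(G)$. \qed
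\end{proof}

\begin{lemma}\label{lem:lower}
Let $u\ne r$ satisfy $(2k+1)|u|\ge8\Theta(G)$, and let $x\in T_u\setminus\{u\}$. Then
\[
\nu(T_u)-\mu(T_u)\ge\mu(T_u)\sum_{t\le\vol(u)}f(t).
\]
\end{lemma}

\begin{proof}
Let $o$ be the parent of $u$, and put $\theta=\mu(T_u)$ and $m=\max_{y\in T_u}H_o(y)$. Then $\vol(u)\le m\le\Theta(G)/|u|\le(2k+1)/8$. Hence $\theta\le1/8$ and $\vol(u)\ge8\theta m$. Define
\[
O_L(y)=\sum_{t=0}^{L-1}\big(P^t(y,T_u)-\theta\big).
\]

We first bound $O_L(o)$. The function $g=H_o\one_{T_u}$ satisfies $(I-P)g=\one_{T_u}-(\vol(u)/d(o))\one_o$. The spectral theorem gives $\sum_{t<L}P^t(o,o)\ge L\mu(o)$, since all eigenvalues lie in $[-1,1]$. Applying $\sum_{t<L}P^t$ to the identity for $g$ and evaluating at $o$, we obtain
\[
O_L(o)\ge-P^Lg(o)\ge-mP^L(o,T_u)=-m\big(\theta+O_{L+1}(o)-O_L(o)\big).
\]
Thus $O_{L+1}(o)\ge(1-1/m)O_L(o)-\theta$. Since $O_0(o)=0$, this gives $O_L(o)\ge-\theta\min(L,m)$.

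Next let $\sigma$ be the hitting time of $o$. By the Markov property at time $L$,
\[
\vol(u)=\E_u\sigma\le\E_u[\sigma\wedge L]+m\,\Pb_u(\sigma>L)\le(1+m/L)\,\E_u[\sigma\wedge L].
\]
So $\E_u[\sigma\wedge L]\ge\vol(u)\min(L,m)/(2m)\ge4\theta\min(L,m)$. A walk started from $y\in T_u$ must pass through $u$ to reach $o$. The strong Markov property at $\sigma$ therefore gives
\[
O_L(y)\ge(1-\theta)\,\E_u[\sigma\wedge L]-\theta\min(L,m)\ge\theta\min(L,\vol(u)).
\]
The first step from $x$ stays in $T_u$. By \eqref{eq:abel},
\[
\nu(T_u)-\theta\ge\theta\sum_Lc_L\min(L,\vol(u))=\theta\sum_{t\le\vol(u)}f(t),
\]
as claimed. \qed
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:law}
If $\sum_np_n^3M_n^2<\infty$, then $\TB$ and $\BA$ are mutually absolutely continuous. Otherwise they are mutually singular.
\end{theorem}

\begin{proof}
Let $n(k)=\min\{n:M_n\ge k\}$ and $q_k=p_{n(k)}$. On $n(k)<n\le n(k+1)$ we have $q_{k+1}\le p_n\le q_k$ and $k\le M_n\le k+2$, and these $p_n$ add up to a number between $1-p_1$ and $2$. So the series in the statement converges if and only if $\sum_kk^2q_k^2$ does. By monotonicity, $q_k$ may be replaced here by $q_{2k}$ or by $q_{\lceil k/2\rceil}$.

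\emph{The convergent case.} Since $M_j\ge jp_n$ for $j\le n$, we have $p_n^5\sum_{j\le n}j^2\le C$. Thus $p_n=O(n^{-3/5})$ and Theorem~\ref{thm:global} applies.

Let $\TB^t$ be the law of $(V_k)$ given $\tau_1=t$. Then $\TB$ is a mixture of the laws $\TB^t$, and all weights are positive. A Chernoff bound gives $\Pb(\tau_k\le n(\lceil k/2\rceil)\mid\tau_1=t)\le Ce^{-ck}$, uniformly in $t$. Hence
\[
\varepsilon_t:=\sum_{k\ge1}k^2\,\E\big[p_{\tau_k+1}^2\mid\tau_1=t\big]\le\sum_{k\ge1}k^2\min\big(p_t^2,\ q_{\lceil k/2\rceil}^2+Ce^{-ck}\big)
\]
is finite, and it tends to zero as $t\to\infty$ by dominated convergence.

For $R>0$ let $\zeta=\inf\{k\ge1:\Theta(G_k)>Rk\}$. By Lemma~\ref{lem:geom} and Theorem~\ref{thm:global}, the probability of $\{\zeta=\infty\}$ tends to one as $R\to\infty$ under both $\BA$ and $\TB$. Let $\mathbf Q^{t,R}$ draw $V_{k+1}$ from its conditional law under $\TB^t$ while $k<\zeta$, and from $\mu_k$ afterwards. It agrees with $\TB^t$ on subsets of $\{\zeta=\infty\}$.

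The conditional law of $V_{k+1}$ given $V_1,\dots,V_k$ is an average of the laws $\nu_k$. Relative entropy is convex and is bounded by the $\chi^2$ distance. So the chain rule, \eqref{eq:gap} and Lemma~\ref{lem:upper} bound the relative entropy of $\mathbf Q^{t,R}$ with respect to $\BA$ by $24R\varepsilon_t$. In particular $\mathbf Q^{t,R}\ll\BA$. By Pinsker's inequality, their total variation distance is at most $\sqrt{12R\varepsilon_t}$.

If $\BA(A)=0$, then $\TB^t(A\cap\{\zeta=\infty\})=0$ for all $t$ and $R$, so $\TB(A)=0$. Conversely, if $\TB(A)=0$, then $\TB^t(A)=0$ for all $t$, so $\BA(A\cap\{\zeta=\infty\})\le\sqrt{12R\varepsilon_t}$. Letting $t\to\infty$ and then $R\to\infty$ gives $\BA(A)=0$.

\emph{The divergent case.} We build a test that detects the tendency of consecutive leaves to land in the same branch. Let $b_k=\min(1,kq_{2k})$ and $s_n=\sum_{k\le n}b_k^2$, so that $s_n\to\infty$. For a vertex $u\ge1$ put $J_k=\one\{V_k\in T_u\setminus\{u\}\}$ and
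\[
U_n=\sum_{k=u}^nb_kJ_k\big(\one\{V_{k+1}\in T_u\}-\mu_k(T_u)\big).
\]
Let $A$ be the event on which all of the following hold:
\begin{enumerate}
\item[(a)] $\sup_k\Theta(G_k)/k<\infty$, and the height of $G_k$ tends to infinity;
\item[(b)] for every $u\ge1$, the size of $T_u$ in $G_k$ is asymptotic to a positive multiple of $k$, while $d_k(u)=o(k)$;
\item[(c)] for every $u\ge1$, $U_n=o(s_n)$.
\end{enumerate}
Under $\BA$, (a) and (b) follow from Lemma~\ref{lem:geom} and the branching processes of Section~\ref{sec:global}. Property (c) is the strong law for the martingale $U_n$, because $\sum_kb_k^2/s_k^2<\infty$. Thus $\BA(A)=1$.

Now consider TBRW. The same strong law shows that almost surely, for every $u$,
\[
U_n=\sum_{k=u}^nb_kJ_k\big(\nu_k(T_u)-\mu_k(T_u)\big)+o(s_n).
\]
Also $M_{\tau_k}/k\to1$ almost surely. For large $k$ and any $\ell\ge1$, either $M_{\tau_k+\ell}-M_{\tau_k}\ge1$ or $\tau_k+\ell<n(2k)$. In both cases
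\[
\sum_{t\le\ell}f_k(t)\ge1-e^{-(M_{\tau_k+\ell}-M_{\tau_k})}\ge\tfrac12\min(1,\ell q_{2k}).
\]
Suppose that (a) and (b) hold, and choose $u$ with $|u|\ge4\sup_k\Theta(G_k)/k$. For large $k$ with $J_k=1$, Lemma~\ref{lem:lower} and (b) give $\nu_k(T_u)-\mu_k(T_u)\ge cb_k$. Hence
\[
U_n\ge c\sum_{k=u}^nb_k^2J_k-o(s_n).
\]
By (b) the sequence $(J_k)$ has a positive asymptotic density, so $\sum_{k\le n}k^2J_k\ge c\sum_{k\le n}k^2-C$ for all $n$. The weights $(b_k/k)^2$ are non-increasing, and summation by parts gives $\sum_{k\le n}b_k^2J_k\ge cs_n-C$. Thus (c) fails, and $\TB(A)=0$. \qed
\end{proof}

For $p_n\asymp n^{-\gamma}$ with $\gamma<1$ we have $p_n^3M_n^2\asymp n^{2-5\gamma}$, and for $\gamma=1$ the series converges. This gives the threshold.

\begin{corollary}
Let $p_n\asymp n^{-\gamma}$ with $0<\gamma\le1$. If $\gamma>3/5$, then TBRW and BA have exactly the same almost sure properties as sequences of trees. If $\gamma\le3/5$, their laws are mutually singular.
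\end{corollary}

The distinguishability expected in~\cite[Problem 1.2]{EIPR} thus holds for $\gamma\le3/5$ and fails for $3/5<\gamma\le2/3$.

\section{Final Remarks}\label{sec:final}

A walker can imitate preferential attachment in three senses, each with its own requirement. Local statistics need only $p_n\to0$. The global shape is recovered under any polynomial decay. Equivalence in law needs $\gamma>3/5$. Even the last requirement is weaker than mixing between all additions.

Theorem~\ref{thm:local} does not cover the original, non-lazy NRRW. A walk with a fixed number of steps ends on one side of the bipartition unless it uses the loop, so its defect need not be small. We expect the BA limit to appear as $s\to\infty$ through odd values, but we have not proved it. Our results on TBRW assume that $(p_n)$ is monotone and that the initial tree is a single vertex, whereas~\cite{EIPR} needs neither assumption in its range $\gamma>2/3$. We made no attempt to optimize the exponent $1/65$.

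Last, Lemma~\ref{lem:flux} uses the absence of cycles in an essential way. It would be interesting to know whether walks that are long, but shorter than the mixing time, also produce the BA limit when each newcomer brings several edges.

\end{document}
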